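\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sk}{\mathcal{S}_k}
\newcommand{\Ball}{L^\infty_{[-1,1]}}

\title{Action limits from a universal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{graph limits, action convergence, operator, weak convergence}
\subjclass[2020]{05C50, 60B10}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Backhausz and Szegedy on compactness and limit objects for action convergence, for all exponents $p\in[1,\infty)$ and $q\in[1,\infty]$. We fix in advance a sequence space and one rule, which sends the $n$-th member of a dense list of continuous functions to a coordinate function. Any $P$-operator can be encoded by a probability measure on this space, and the limit object is the same rule taken with a weak limit of these measures. The algebra of words, the density argument in the limit space and the final truncation step of the original proof are not needed.
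\end{abstract}

\maketitle

\section{Introduction}

Every limit theory of graphs has to answer the same question: {\it Once a sequence is known to be Cauchy, what does it converge to?} Backhausz and Szegedy \cite{BS} introduced action convergence, which contains dense and local-global graph convergence as special cases. Its objects are $P$-operators, that is, bounded linear maps $A:L^\infty(\Omega)\to L^1(\Omega)$ over probability spaces. The $k$-profile of $A$ collects the joint distributions of $k$ inputs with values in $[-1,1]$ and their $k$ outputs, and the distance $d_M$ compares operators through their profiles (see Section \ref{secprof}). The main theorem of \cite{BS} answers the question as follows.

\begin{theorem}\label{main} {\bf (Backhausz--Szegedy)} Let $\{A_i\}_{i=1}^\infty$ be $P$-operators on arbitrary probability spaces.
\begin{enumerate}
\item If $\sup_i\|A_i\|_{\infty\to1}<\infty$, then some subsequence is Cauchy in $d_M$.
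\item Let $p\in[1,\infty)$ and $q\in[1,\infty]$. If the sequence is Cauchy in $d_M$ and $c:=\sup_i\|A_i\|_{p\to q}<\infty$, then $d_M(A_i,A)\to0$ for some $P$-operator $A$ on a standard Borel probability space with $\|A\|_{p\to q}\leq c$.
\end{enumerate}
\end{theorem}

In the numbering of the arXiv version, this is \cite[Theorem 1.2]{BS} in the precise form given by Lemma 2.11 and Theorem 2.14 there. The first statement follows quickly from classical compactness theorems. The difficulty is in the second one, because the operators act on unrelated spaces and a new space has to be built. The plan in \cite{BS} is to feed countably many inputs to each $A_i$, take a weak limit of the joint distributions of all inputs and outputs, and let $A$ send each limiting input to its output. The inputs then have two tasks.
\begin{enumerate}
\item {\bf (Richness)} {\it They must witness a dense subset of each limiting profile.}
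\item {\bf (Density)} {\it In the limit they must be numerous enough to determine $A$ on all bounded functions.}
\end{enumerate}
The second task looks circular. The outputs are coordinates of the new space, so functions of outputs are needed as inputs, and these create further outputs.

\noindent{\bf Earlier constructions:}~In \cite[Section 4]{BS} the inputs are closed under products and under the maps $v\mapsto h\circ(vA_i)$ for tent functions $h$, and they are indexed by a free semigroup with operators. One shows that these algebraic relations survive in the limit, rebuilds the outputs from tent functions, and applies a theorem on multiplicative systems to see that the inputs span a dense subspace. Linear combinations of inputs may leave $[-1,1]$, so identifying the profiles takes a further truncation argument, with L\'evy--Prokhorov estimates and a second subsequence. Sclosa and Tanzi \cite{ST} recently proved a non-linear analogue by the same strategy, with a larger family of words that is closed under rational polynomials.

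Related compactness theorems for group actions \cite{AE}, bounded degree graphs \cite[Section 9]{HLSz} and hypergraphs \cite{Th} have been proved with ultraproducts. For $P$-operators that route would require the ultraproduct measure space, the description of its measurable functions as ultralimits, and a passage to a separable factor to get a standard space. None of these is used here.

\noindent{\bf The universal operator:}~{\it We secure density before looking at any operator.} On the space $[-1,1]^\N\times\R^\N$, with coordinates $x_n$ and $y_n$, we list continuous functions $f_1,f_2,\dots$ which are dense among the $[-1,1]$-valued functions for {\it every} probability measure, and such that $f_n$ ignores $y_n,y_{n+1},\dots$. The limit operator is always given by the rule
$$f_n\longmapsto y_n.$$
Because the list is triangular, the demand that $A_i$ should obey this rule is simply a recursive definition of the $y$-coordinates. This removes the circularity. The $x$-coordinates remain free, and they take care of richness. The only thing to be checked about the limiting measure is a norm inequality. Moreover, the $f_n$ themselves, and not merely their linear combinations, approximate all admissible inputs, so the profiles can be read off at once.

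Several ingredients are borrowed. The proof of the first statement, the use of countably many witnesses and a weak limit of distributions, and the extension of the operator from a norm inequality are those of \cite{BS}; compare also the construction of graphings in \cite{HLSz}. Keeping a map fixed and varying the measure is customary in ergodic theory, where actions are encoded by measures on a shift space (see e.g.\ \cite{TD} in the context of weak equivalence). The new ingredient is the triangular list, which plays the role of the shift for $P$-operators. We use no result of \cite{BS}, only the textbook facts stated in Section \ref{secapp}.

\section{Profiles and their limits}\label{secprof}

We keep the notation of \cite{BS}. Functions are real-valued, operators act on the right, and $\N=\{1,2,\dots\}$. For a probability space $\Omega$, the set of measurable functions $\Omega\to[-1,1]$ is $\Ball(\Omega)$. The joint distribution of $v_1,\dots,v_m$ is $\D(v_1,\dots,v_m)$. It belongs to the set $\mathcal{P}(\R^m)$ of Borel probability measures on $\R^m$.

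\begin{definition} {\bf ($P$-operators and profiles)} For $p,q\in[1,\infty]$ and a linear map $A:L^\infty(\Omega)\to L^1(\Omega)$ put
$$\|A\|_{p\to q}:=\sup_{0\neq v\in L^\infty(\Omega)}\|vA\|_q/\|v\|_p.$$
We call $A$ a $P$-operator if $\|A\|_{\infty\to1}<\infty$. Its $k$-profile $\Sk(A)\subseteq\mathcal{P}(\R^{2k})$ consists of the measures
$$\D_A(v_1,\dots,v_k):=\D(v_1,\dots,v_k,v_1A,\dots,v_kA),\qquad v_1,\dots,v_k\in\Ball(\Omega).$$
\end{definition}

On a probability space $\|v\|_r$ is non-decreasing in $r$, so $\|A\|_{\infty\to1}\leq\|A\|_{p\to q}$.

\begin{definition} {\bf (Action distance)} Let $d_{\rm LP}$ be the L\'evy--Prokhorov metric on $\mathcal{P}(\R^m)$. For non-empty $X,Y\subseteq\mathcal{P}(\R^m)$ and for $P$-operators $A,B$ put
$$d_H(X,Y):=\max\Bigl\{\sup_{s\in X}\inf_{t\in Y}d_{\rm LP}(s,t),\ \sup_{t\in Y}\inf_{s\in X}d_{\rm LP}(s,t)\Bigr\},$$
$$d_M(A,B):=\sum_{k=1}^\infty2^{-k}d_H(\Sk(A),\Sk(B)).$$
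\end{definition}

The Hausdorff distance $d_H$ is at most $1$, and it does not distinguish a set from its closure. In particular, convergence and the Cauchy property in $d_M$ can be checked for each $k$ separately.

\begin{proof}[Proof of Theorem \ref{main}(1)] Let $b:=\max(1,\sup_i\|A_i\|_{\infty\to1})$. Under any measure in $\bigcup_i\Sk(A_i)$, each coordinate of $\R^{2k}$ has $L^1$-norm at most $b$. By Lemma \ref{tight} this union has compact closure. By (F3), every subsequence of $\{\Sk(A_i)\}_{i=1}^\infty$ therefore has a further subsequence that is Cauchy in $d_H$. A diagonal choice over $k$ gives the claim.
\end{proof}

\section{Construction of the limit operator}\label{secconstr}

This section contains the proof of Theorem \ref{main}(2). From now on $\Omega$ is the Polish space
$$\Omega:=[-1,1]^\N\times\R^\N$$
with its Borel $\sigma$-algebra. The coordinate functions of the first factor are $x_1,x_2,\dots$, and those of the second factor are $y_1,y_2,\dots$.

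\begin{lemma}\label{list} {\bf (Triangular list)} There are continuous functions $f_1,f_2,\ldots:\Omega\to[-1,1]$ such that the following hold.
\begin{enumerate}
\item $f_n$ does not depend on $y_n,y_{n+1},\dots$.
\item Each $x_m$ occurs among the $f_n$.
\item For every Borel probability measure $\nu$ on $\Omega$ and every $p\in[1,\infty)$, the set $\{f_n:n\in\N\}$ is dense in $\Ball(\Omega,\nu)$ in the $L^p(\nu)$-norm.
\end{enumerate}
\end{lemma}

\begin{proof} The space $\Omega$ is a Borel subset of the compact metrizable space $K:=[-1,1]^\N\times[-\infty,\infty]^\N$. By (F4), the set $C$ of continuous functions $K\to[-1,1]$ has a countable uniformly dense subset. Add all the $x_m$ to this subset and list it as $g_1,g_2,\dots$, repeating each member infinitely often. Put
$$f_n(x;y):=g_n(x;y_1,\dots,y_{n-1},0,0,\dots).$$
The first two properties are clear. Each listed function $g$ is uniformly continuous on $K$, so $f_n\to g$ uniformly along the indices with $g_n=g$. Hence the $f_n$ are uniformly dense in $C$. Regard $\nu$ as a measure on $K$. For $v\in\Ball(\Omega,\nu)$ and $\varepsilon>0$, Lusin's theorem (F4) gives $g\in C$ with $\nu(g\neq v)\leq\varepsilon$. Thus $\|f_n-v\|_p\leq\varepsilon+2\varepsilon^{1/p}$ for some $n$.
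\end{proof}

Let $p,q,c$ and $\{A_i\}_{i=1}^\infty$ be as in Theorem \ref{main}(2), and let $\Omega_i$ be the probability space of $A_i$.

\noindent{\bf Choice of the witnesses.}~By (F1) and (F3), for every $k$ the profiles $\Sk(A_i)$ converge in $d_H$ to a closed set $X_k$, and $X_k$ has a countable dense subset $X_k'$. Each $t\in X_k'$ is the limit of a sequence whose $i$-th term lies in $\Sk(A_i)$. Give each of the countably many pairs $(k,t)$ its own $k$ indices $m_1,\dots,m_k\in\N$, using no index twice. Then we can choose functions $w_{i,m}\in\Ball(\Omega_i)$, equal to $0$ for unused $m$, such that for each pair $(k,t)$
\begin{equation}\label{witness}
t=\lim_{i\to\infty}\D_{A_i}(w_{i,m_1},\dots,w_{i,m_k}).
\end{equation}

\noindent{\bf Construction of the measure.}~Define a measurable map $\xi_i:\Omega_i\to\Omega$ through its coordinates:
\begin{equation}\label{rec}
x_n\circ\xi_i:=w_{i,n},\qquad y_n\circ\xi_i:=(f_n\circ\xi_i)A_i\qquad(n\in\N).
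\end{equation}
The second formula is a recursion in $n$. Indeed, by Lemma \ref{list}(1) the function $f_n\circ\xi_i\in\Ball(\Omega_i)$ is determined by the $x$-coordinates of $\xi_i$ and its first $n-1$ $y$-coordinates. At each step we take a real-valued measurable representative of the output. Let $\nu_i$ be the distribution of $\xi_i$.

Consider finite linear combinations $f=\sum_n\lambda_nf_n$ and $g=\sum_n\lambda_ny_n$ with the same real coefficients. By \eqref{rec} we have $g\circ\xi_i=(f\circ\xi_i)A_i$, and so
\begin{equation}\label{normi}
\|g\|_{L^q(\nu_i)}\leq c\,\|f\|_{L^p(\nu_i)}.
\end{equation}
In particular $\|y_n\|_{L^1(\nu_i)}\leq c$ for all $n$ and $i$, while $|x_n|\leq1$. By Lemma \ref{tight}, the measures $\nu_i$ converge weakly to a probability measure $\nu$ on $\Omega$ along some infinite set $I\subseteq\N$.

\noindent{\bf Construction of the operator.}~Let $f,g$ be as above, let $N\in\N$, and let $r\in[1,q]$ be finite. The functions $\min(|g|,N)^r$ and $|f|^p$ are bounded and continuous, so \eqref{normi} gives
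$$\|\min(|g|,N)\|_{L^r(\nu)}=\lim_{i\in I}\|\min(|g|,N)\|_{L^r(\nu_i)}\leq c\lim_{i\in I}\|f\|_{L^p(\nu_i)}=c\,\|f\|_{L^p(\nu)}.$$
The supremum of the left-hand side over $N$ and $r$ is $\|g\|_{L^q(\nu)}$, also when $q=\infty$. Hence
\begin{equation}\label{norm}
\Bigl\|\sum_n\lambda_ny_n\Bigr\|_{L^q(\nu)}\leq c\,\Bigl\|\sum_n\lambda_nf_n\Bigr\|_{L^p(\nu)}.
\end{equation}
This says that $f_nA:=y_n$ is a well-defined linear map of norm at most $c$ from the span of the $f_n$ in $L^p(\nu)$ to the Banach space $L^q(\nu)$. It extends by continuity to the closure of the span, which contains $L^\infty(\nu)$ by Lemma \ref{list}(3). We obtain a $P$-operator $A$ on $(\Omega,\nu)$ with $\|A\|_{p\to q}\leq c$.

\noindent{\bf Identification of the profiles.}~Fix $k$. We show that
$$Y_k:=\{\D_A(f_{n_1},\dots,f_{n_k}):n_1,\dots,n_k\in\N\}$$
is a dense subset of both $\Sk(A)$ and $X_k$.

By definition $Y_k\subseteq\Sk(A)$. By Lemma \ref{list}(3), any $v_1,\dots,v_k\in\Ball(\Omega,\nu)$ are $L^p$-limits of members of the list, whose images under $A$ then converge in $L^q$ to $v_1A,\dots,v_kA$. All $2k$ sequences converge in $L^1$, so their joint distributions converge by (F2). Thus $Y_k$ is dense in $\Sk(A)$.

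Next, push $\nu$ and $\nu_i$ forward by the continuous map $(f_{n_1},\dots,f_{n_k},y_{n_1},\dots,y_{n_k})$. By the definition of $A$, equation \eqref{rec} and (F2), we get
\begin{equation}\label{push}
\D_A(f_{n_1},\dots,f_{n_k})=\lim_{i\in I}\D_{A_i}(f_{n_1}\circ\xi_i,\dots,f_{n_k}\circ\xi_i).
\end{equation}
The $i$-th measure on the right lies in $\Sk(A_i)$ and $X_k$ is closed, so $Y_k\subseteq X_k$. If $t\in X_k'$ has indices $m_1,\dots,m_k$, then by Lemma \ref{list}(2) we can take $f_{n_j}=x_{m_j}$ for all $j$. The limit in \eqref{push} is then $t$, by \eqref{witness}. Thus $X_k'\subseteq Y_k$, and $Y_k$ is dense in $X_k$.

Therefore the closure of $\Sk(A)$ is $X_k$. Along the whole original sequence we have $d_H(\Sk(A_i),\Sk(A))=d_H(\Sk(A_i),X_k)\to0$ for every $k$, and so $d_M(A_i,A)\to0$. \hfill$\square$

\section{Consequences and an example}

Nothing in this section is needed for Theorem \ref{main}.

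\noindent{\bf Universality.}~Let $p<\infty$ and $\|B\|_{p\to q}\leq c$. Applying Section \ref{secconstr} to the constant sequence $A_i=B$, we see that $B$ is at $d_M$-distance $0$ from the operator $f_n\mapsto y_n$ on $(\Omega,\nu)$ for some probability measure $\nu$ satisfying \eqref{norm}. Conversely, every such $\nu$ yields a $P$-operator with $\|\cdot\|_{p\to q}$ norm at most $c$. So one list $\{f_n\}$ represents all these operators, for all $p,q$ and $c$.

\noindent{\bf Non-linear operators.}~The argument also gives the existence part of \cite[Theorem A]{ST}. Let $A_i$ be maps of $\Ball(\Omega_i)$ into itself such that $\|uA_i-vA_i\|_1\leq\omega(\|u-v\|_1)$, where $\omega$ is continuous and $\omega(0)=0$, and assume that their profiles are Cauchy. The recursion \eqref{rec} does not use linearity. Now $|y_n|\leq1$ holds almost everywhere for each $\nu_i$, so a subsequential weak limit $\nu$ exists and has the same property. In place of \eqref{normi} we have
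$$\|y_n-y_m\|_{L^1(\nu_i)}\leq\omega\bigl(\|f_n-f_m\|_{L^1(\nu_i)}\bigr),$$
which passes to $\nu$ in the same way. Hence $f_n\mapsto y_n$ is well defined and uniformly continuous on a dense subset of the complete metric space $(\Ball(\Omega,\nu),\|\cdot\|_1)$. It extends to a self-map $A$ of this space with modulus $\omega$. The identification of the profiles used only the continuity of $A$, so $d_M(A_i,A)\to0$.

\noindent{\bf The case $p=\infty$.}~The assumption $p<\infty$ cannot be dropped from Theorem \ref{main}(2). Let $\Omega_i=\{0,1\}$, give the point $1$ mass $1/(i+1)$, and let $vA_i$ be the constant function $v(1)$. Then $\|A_i\|_{\infty\to q}=1$ for all $q$, and $\Sk(A_i)$ converges to the set of Dirac measures $\delta_{(a,b)}$ with $a,b\in[-1,1]^k$. On the space of a limit operator every bounded function would be almost everywhere constant. That operator would be a scalar $\lambda$, with $1$-profile $\{\delta_{(a,\lambda a)}:|a|\leq1\}$, which is not dense in the limiting set. For graph sequences whose only bounded norm is $\|\cdot\|_{\infty\to1}$ and which nevertheless have limits, see Hru\v{s}kov\'a \cite{Hr}.

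\section{Appendix (classical facts)}\label{secapp}

For (F1) and (F2) see \cite[Chapter 1]{Bi}, for (F3) see \cite[Section 7.3]{BBI}, and for Lusin's theorem see \cite[Theorems 2.18 and 2.24]{Ru}.

\begin{itemize}
\item[(F1)] {\bf (Prokhorov)} The metric space $(\mathcal{P}(\R^m),d_{\rm LP})$ is complete and separable, its diameter is at most $1$, and its convergence is weak convergence. Every tight sequence of Borel probability measures on a Polish space has a weakly convergent subsequence.
\item[(F2)] {\bf (Convergence in distribution)} Push-forward by a continuous map preserves weak convergence. If random vectors converge in $L^1$, then their distributions converge weakly.
\item[(F3)] {\bf (Hausdorff metric)} The non-empty closed subsets of a bounded complete metric space form a complete space in the Hausdorff metric. If the underlying space is compact, then so is this space of subsets (Blaschke's theorem).
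\item[(F4)] {\bf (Continuous functions)} Let $K$ be a compact metric space. The set of continuous functions $K\to[-1,1]$ is separable in the uniform metric. If $\nu$ is a Borel probability measure on $K$, the function $v:K\to[-1,1]$ is measurable and $\varepsilon>0$, then $\nu(g\neq v)\leq\varepsilon$ for some continuous $g:K\to[-1,1]$ (Lusin's theorem).
\end{itemize}

\begin{lemma}\label{tight} Let $Z$ be a closed subset of a finite or countable power of $\R$, with coordinates $z_1,z_2,\dots$, and let $b>0$. Any sequence of Borel probability measures $\eta_i$ on $Z$ with $\int|z_n|\,d\eta_i\leq b$ for all $n,i$ has a weakly convergent subsequence.
\end{lemma}

\begin{proof} For $\varepsilon>0$ the set $\{z\in Z:|z_n|\leq2^nb/\varepsilon\text{ for all }n\}$ is compact. By Markov's inequality its complement has $\eta_i$-measure at most $\sum_n2^{-n}\varepsilon\leq\varepsilon$. So the sequence is tight and (F1) applies.
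\end{proof}

\begin{thebibliography}{10}

\bibitem{AE} M. Ab\'ert and G. Elek, {\it The space of actions, partition metric and combinatorial rigidity}, arXiv:1108.2147.

\bibitem{BS} \'A. Backhausz and B. Szegedy, {\it Action convergence of operators and graphs}, Canad. J. Math. {\bf 74} (2022), 72--121. arXiv:1811.00626.

\bibitem{Bi} P. Billingsley, {\it Convergence of probability measures}, 2nd ed., Wiley, 1999.

\bibitem{BBI} D. Burago, Yu. Burago and S. Ivanov, {\it A course in metric geometry}, Amer. Math. Soc., 2001.

\bibitem{HLSz} H. Hatami, L. Lov\'asz and B. Szegedy, {\it Limits of locally--globally convergent graph sequences}, Geom. Funct. Anal. {\bf 24} (2014), 269--296. arXiv:1205.4356 (cited with the arXiv numbering).

\bibitem{Hr} A. Hru\v{s}kov\'a, {\it Limits of action convergent graph sequences with unbounded $(p,q)$-norms}, arXiv:2210.10720.

\bibitem{Ru} W. Rudin, {\it Real and complex analysis}, 3rd ed., McGraw-Hill, 1987.

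\bibitem{ST} D. Sclosa and M. Tanzi, {\it Action convergence of nonlinear operators and coupled dynamics on graph limits}, arXiv:2611.40918.

\bibitem{Th} R. Thornton, {\it Limits of sparse hypergraphs}, arXiv:2410.17483.

\bibitem{TD} R. D. Tucker-Drob, {\it Weak equivalence and non-classifiability of measure preserving actions}, arXiv:1202.3101.

\end{thebibliography}

\end{document}
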